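\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\A}{\cl A}
\newcommand{\B}{\cl B}
\newcommand{\M}{\cl M}
\newcommand{\cN}{\cl N}
\newcommand{\cR}{\cl R}
\newcommand{\cC}{\cl C}
\newcommand{\BH}{B(H)}
\newcommand{\bC}{\mathbb C}
\newcommand{\bN}{\mathbb N}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bR}{\mathbb R}
\newcommand{\bF}{\mathbb F}
\newcommand{\ten}{\otimes}
\newcommand{\oten}{\mathbin{\overline{\otimes}}}
\newcommand{\vphi}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\TO}{\mathrm{II}_1}

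\begin{document}

\title{A Dichotomy for the Summers--Werner Bell Invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Bell correlation invariant of Summers and Werner for every von Neumann algebra on a separable Hilbert space. It equals $\sqrt2$ if the algebra absorbs the hyperfinite $\TO$-factor, and $1$ in all other cases. This answers the question, recorded by Summers in 1996, of whether a factor can have an intermediate value. The proof rests on a description, valid in every finite Bell scenario, of the correlations that are available in all normal states of a bipartite system: they are those of its central sequence algebras. As an application, we show that the tilted CHSH inequalities do admit intermediate values, and that they detect the absorption of Powers factors. We also show that the dichotomy depends on Haag duality. Every number in $[1,\sqrt2]$ is the invariant of an irreducible pair of commuting $\TO$-factors, and intermediate values occur for hyperfinite pairs of Jones index $6$.
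\end{abstract}

\maketitle

\section{Introduction}

For quantum systems with finitely many degrees of freedom, the violation of a Bell inequality is a property of the state: some states exhibit it, and others, such as product states, do not. Infinite systems can behave differently. Summers and Werner discovered that the observables of complementary wedges in quantum field theory typically violate the Clauser--Horne--Shimony--Holt (CHSH) inequality maximally in \emph{every} normal state \cite{sw87,sw88}. Nonlocality is then a property of the observable algebras, and one may ask how much of it a given pair of algebras enforces.

To measure this, let $\A$ and $\B$ be commuting von Neumann algebras on a separable Hilbert space $H$. For a normal state $\rho$ on $\BH$, set
\begin{equation}\label{eq_beta}
\beta(\rho,\A,\B)=\sup\ \tfrac12\,\rho\big(a_1(b_1+b_2)+a_2(b_1-b_2)\big),
\end{equation}
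where $a_1,a_2\in\A$ and $b_1,b_2\in\B$ range over self-adjoint contractions. This number lies between the classical value $1$ and Tsirelson's bound $\sqrt2$ \cite{chsh,tsi}. The \emph{Bell correlation invariant} \cite{sw95} is
$$\beta(\A,\B)=\inf\{\beta(\rho,\A,\B):\rho\text{ is a normal state on }\BH\}.$$
In the case of Haag duality, where each algebra is the commutant of the other, one obtains an invariant $\beta(\M)=\beta(\M,\M')$ of a single von Neumann algebra.

Summers and Werner proved that $\beta(\M)=\sqrt2$ if and only if $\M$ is \emph{strongly stable}, that is, $\M\cong\M\oten\cR$ for the hyperfinite $\TO$-factor $\cR$ (see \cite[Theorem 2.8]{summers}). Factors of type I have $\beta(\M)=1$. They also showed, using separated wedges in massive field theories, that $\beta(\A,\B)$ takes infinitely many values on general pairs \cite{sw95}. Whether there is a factor with
$$1<\beta(\M)<\sqrt2$$
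was left open. The question is stated at the end of \cite[\S2]{summers}, where it is pointed out that such an example would give a new numerical invariant of factors, extending Araki's properties $L'_\lambda$ \cite{araki}.

The extreme value $\sqrt2$ has received further attention since. It is attained by all hyperfinite factors that are not of type I \cite{kmsw,lsww}, and the relation between strong stability and maximal violation has recently been studied for Mermin and network inequalities \cite{hhyz,yhh}. The argument of Summers and Werner at this extreme uses the rigidity of observables that nearly attain Tsirelson's bound. No such rigidity is available for a small violation.

In this paper, we answer the question. Our main result is that $\beta(\M)=1$ for every von Neumann algebra $\M$ that is not strongly stable. For factors we prove more. If one of two commuting factors is not strongly stable, then there is a single sequence of normal states along which the violation of every Bell inequality tends to zero. Thus an arbitrarily small violation of any Bell inequality, provided that it is uniform over normal states, forces both factors to absorb $\cR$.

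Both statements follow from a description of the correlations that are available in all normal states in terms of central sequences. The required states are obtained by letting each party repeat a local measurement which preserves that party's marginal state and whose Kraus operators generate the local algebra. We construct such measurements by the exchange of sides of Lo and Popescu \cite{lp}, carried out in the standard form as in \cite{cklt}. To treat algebras of type III, we rely on the work of Golodets \cite{gol} and of Ando and Haagerup \cite{ah} on ultrapowers.

We complement the dichotomy by showing that it needs both the CHSH inequality and Haag duality. The analogous invariants for the tilted CHSH inequalities take intermediate values, and they are maximal precisely when the factor has the corresponding property of Araki. On pairs that generate $\BH$ but fail Haag duality, the invariant $\beta$ takes every value in $[1,\sqrt2]$.

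Section~\ref{s_prelim} collects the facts about standard forms and ultrapowers that we use. In Section~\ref{s_corr}, we define state-independent correlations and show that central sequences produce them. Section~\ref{s_stat} contains the construction of the states that give the converse, and Section~\ref{s_main} contains the main theorem. The tilted inequalities and the pairs without Haag duality are treated in Section~\ref{s_app}. We close with some open questions.

\section{Preliminaries}\label{s_prelim}

Apart from ultrapowers, all von Neumann algebras act on separable Hilbert spaces. Inner products are linear in the first variable. We write $\cR_\lambda$, $0<\lambda<1$, for the Powers factors and $\cR_\infty$ for the Araki--Woods factor of type $\mathrm{III}_1$ \cite{aw}. A \emph{POVM} in a unital $C^*$-algebra is a finite family of positive elements with sum $1$.

Let $\A$ be a von Neumann algebra with a faithful normal state $\vphi$. Let $\Om\in L^2(\A,\vphi)$ be the cyclic and separating vector of the GNS representation, and let $J$ be the modular conjugation, so that $J\Om=\Om$ and $J\A J=\A'$. Every $\xi\in L^2(\A,\vphi)$ has a polar decomposition \cite[\S IX.1]{t2}. We need the following part of it: there is a partial isometry $u\in\A$ such that
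\begin{equation}\label{eq_polar}
Ju^*\xi=u^*\xi\quad\text{and}\quad uu^*\text{ is the projection onto }\overline{\A'\xi}.
\end{equation}

Fix a free ultrafilter $\om$ on $\bN$. Inside the algebra $\ell^\infty(\A)$ of bounded sequences, let
$$\cl L=\{(x_n):\lim_{n\to\om}\vphi(x_n^*x_n)=0\},\qquad \cl I=\cl L\cap\cl L^*,\qquad \cl D=\{x:x\cl I+\cl Ix\subseteq\cl I\}.$$
The left ideal $\cl L$ consists of the bounded sequences that tend to zero strongly along $\om$, so it does not depend on $\vphi$. The \emph{Ocneanu ultrapower} $\A^\om=\cl D/\cl I$ is a von Neumann algebra containing $\A$ as the constant sequences, and $\vphi^\om(x)=\lim_{n\to\om}\vphi(x_n)$ is a faithful normal state on it \cite{ocn}. If $\A$ is finite, then $\cl D=\ell^\infty(\A)$. We write
$$\A^\flat=\A'\cap\A^\om$$
for the \emph{central sequence algebra} of $\A$.

In general, a bounded sequence need not belong to $\cl D$, but it can always be compressed to an element of $\A^\om$. Let $w$ be the isometry from $L^2(\A^\om,\vphi^\om)$ into the Hilbert space ultrapower of $L^2(\A,\vphi)$ that sends the class of $(x_n)\in\cl D$ to $(x_n\Om)_\om$. For $x\in\ell^\infty(\A)$, set $\Theta(x)=w^*(x_n)_\om w$.

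\begin{theorem}[{\cite[Theorem 3.7 and Proposition 3.14]{ah}}]\label{th_theta}
For every $x\in\ell^\infty(\A)$, the operator $\Theta(x)$ belongs to $\A^\om$. If $\tilde x\in\cl D$ represents $\Theta(x)$, then $x-\tilde x\in\cl L+\cl L^*$.
\end{theorem}

The map $\Theta$ is unital and positive. It is an $\A$-bimodule map because $w$ intertwines the actions of $\A$, and it vanishes on $\cl L$ because $\cl L\cl D\subseteq\cl L$.

The second result that we need extends theorems of McDuff \cite{mcduff} and Connes \cite{connes} on central and centralising sequences. Part (ii) is due to Golodets \cite{gol}, and both parts are proved in \cite[\S5]{ah}.

\begin{theorem}\label{th_mcduff}
Let $\M$ be a factor with separable predual, and let $\vphi$ be a faithful normal state on $\M$.
\begin{enumerate}[(i)]
\item $\M$ is strongly stable if and only if $\M^\flat$ is non-commutative.
\item For $0<\lambda<1$, we have $\M\cong\M\oten\cR_\lambda$ if and only if $\lambda$ is an eigenvalue of the modular operator of the state $\vphi^\om|_{\M^\flat}$.
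\end{enumerate}
\end{theorem}

\section{State-Independent Correlations}\label{s_corr}

In this section, we extend the invariant $\beta$ to arbitrary Bell scenarios and bound it from below in terms of central sequences. A \emph{bipartite system} is a pair $(\A,\B)$ of commuting von Neumann algebras on a Hilbert space $H$. It is \emph{irreducible} if the von Neumann algebra $\A\vee\B$ that they generate is $\BH$.

A \emph{scenario} consists of finite sets of inputs $s,t$ and outputs $i,j$ for the two parties. A \emph{correlation} is a family $q(i,j|s,t)$ of probability distributions on the outputs, and a \emph{Bell functional} is a real linear function $G$ of $q$. A correlation is \emph{local} if it is a convex combination of correlations in which each party's output is a function of that party's input. We write $G_{\rm loc}$ for the maximum of $G$ over local correlations.

\begin{definition}
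For a normal state $\rho$ on $\BH$, let $\cC(\rho)$ be the closure of the set of correlations
$$q(i,j|s,t)=\rho(a_{i|s}\,b_{j|t}),$$
where $(a_{i|s})_i$ are POVMs in $\A$ and $(b_{j|t})_j$ are POVMs in $\B$. We set
$$\cC(\A,\B)=\bigcap_\rho\cC(\rho)\quad\text{and}\quad\beta_G(\A,\B)=\inf_\rho\max_{q\in\cC(\rho)}G(q),$$
where $\rho$ ranges over all normal states on $\BH$. The elements of $\cC(\A,\B)$ are the \emph{state-independent correlations} of $(\A,\B)$. We abbreviate $\cC(\M,\M')$ to $\cC(\M)$ and $\beta_G(\M,\M')$ to $\beta_G(\M)$.
\end{definition}

Scalar POVMs show that $\beta_G(\A,\B)\geq G_{\rm loc}$. Identifying a POVM with two outcomes with the difference of its elements, we recover $\beta$ by taking $G$ to be the CHSH functional in \eqref{eq_beta}.

\begin{lemma}\label{l_rep}
The set $\cC(\M)$ and the number $\beta_G(\M)$ depend only on the isomorphism class of $\M$. Moreover, $\cC(\cN)\subseteq\cC(\M\oten\cN)$ for all von Neumann algebras $\M$ and $\cN$.
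\end{lemma}

\begin{proof}
Let $\pi_1$ and $\pi_2$ be faithful normal representations of $\M$ on $H_1$ and $H_2$. There is an isometry $v:H_2\to H_1\ten\ell^2$ intertwining $\pi_2$ and $\pi_1\ten1$. The map $\Lambda(T)=v^*(T\ten1)v$ is normal, unital and completely positive. It sends $\pi_1(\M)'$ into $\pi_2(\M)'$, and $\Lambda(\pi_1(a)T)=\pi_2(a)\Lambda(T)$ for $a\in\M$. Hence $\cC(\rho\circ\Lambda)\subseteq\cC(\rho)$ for every normal state $\rho$ on $B(H_2)$. By symmetry, the first assertion follows. For the second, restrict a normal state on the tensor product of the two Hilbert spaces to the second factor.
\end{proof}

\begin{example}\label{e_itpfi}
Let $\psi\in\bC^d\ten\bC^d$ be a unit vector of full Schmidt rank. On the infinite tensor product of copies of $(\bC^d\ten\bC^d,\psi)$, let $\M_\psi$ be the factor generated by the copies of $M_d\ten1$. For $a,b\in M_d$, the copy of $a\ten b$ at the $n$-th site converges weakly to $((a\ten b)\psi,\psi)1$. Thus $\cC(\M_\psi)$ contains every correlation that can be obtained from $\psi$. If $\psi$ is a maximally entangled pair of qubits, then $\M_\psi\cong\cR$. By Lemma~\ref{l_rep}, we recover the result of Summers and Werner that $\beta(\M)=\sqrt2$ whenever $\M$ is strongly stable.
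\end{example}

From now on, $\vphi$ denotes a faithful normal state on $\BH$, as well as its restrictions to $\A$ and $\B$. If $x\in\ell^\infty(\A)$ and $y\in\ell^\infty(\B)$, then $x_n$ and $y_n$ commute, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq_null}
\lim_{n\to\om}\vphi(x_ny_n)=0\quad\text{if $x$ or $y$ belongs to the respective space }\cl L+\cl L^*.
\end{equation}
In particular, the formula
$$\vphi^\flat(x\ten y)=\lim_{n\to\om}\vphi(x_ny_n),\qquad x\in\A^\flat,\ y\in\B^\flat,$$
defines a state on the algebraic tensor product of $\A^\flat$ and $\B^\flat$. Let $\cC^\flat$ be the set of correlations $\vphi^\flat(x_{i|s}\ten y_{j|t})$ given by POVMs in $\A^\flat$ and $\B^\flat$.

\begin{proposition}\label{p_lower}
Suppose that $\A\vee\B$ is a factor. Then
\begin{equation}\label{eq_anystate}
\lim_{n\to\om}\rho(x_ny_n)=\vphi^\flat(x\ten y),\qquad x\in\A^\flat,\ y\in\B^\flat,
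\end{equation}
for every normal state $\rho$ on $\BH$. Consequently, $\cC^\flat\subseteq\cC(\A,\B)$.
\end{proposition}

\begin{proof}
Let $T\in\A\vee\B$ be the weak* limit of $x_ny_n$ along $\om$. For $a\in\A$, the commutator $[x_ny_n,a]=y_n[x_n,a]$ tends to zero strongly along $\om$. Hence $T$ commutes with $\A$, and likewise with $\B$. So $T$ is a scalar, which proves \eqref{eq_anystate}.

It remains to note that every POVM in $\A^\om$ lifts to a POVM in $\cl D$, that is, to a sequence of POVMs in $\A$, and likewise for $\B$. Indeed, choose positive lifts $z_i\in\cl D$ and let $h=\max(1,\sum_iz_i)$, in the sense of functional calculus. Then $h-1\in\cl I$, so the elements $h^{-1/2}z_ih^{-1/2}$ are again positive lifts, and their sum is at most $1$. The remainder lies in $\cl I$ and can be added to any one of them.
\end{proof}

\begin{lemma}\label{l_abelian}
If $\A^\flat$ is commutative, then every correlation in $\cC^\flat$ is local.
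\end{lemma}

\begin{proof}
For a function $f$ from the inputs to the outputs of the first party, let $x_f=\prod_sx_{f(s)|s}$. These elements form a POVM in $\A^\flat$, and
$$\vphi^\flat(x_{i|s}\ten y_{j|t})=\sum_{f:\,f(s)=i}\vphi^\flat(x_f\ten y_{j|t}).$$
The summands are non-negative, and $\sum_j\vphi^\flat(x_f\ten y_{j|t})=\vphi^\om(x_f)$ does not depend on $t$. Thus $f$ is a local hidden variable.
\end{proof}

\section{Stationary Local Operations}\label{s_stat}

We now construct normal states in which, asymptotically, only the correlations in $\cC^\flat$ survive. In a finite algebra one could average over inner automorphisms, since these preserve the trace. In general we replace them by the following measurements.

\begin{definition}
A sequence $(k_l)_{l\geq0}$ in $\A$ is a \emph{stationary family} for $(\A,\vphi)$ if it generates $\A$ as a von Neumann algebra and
$$\sum_lk_l^*k_l=1,\qquad\sum_l\vphi(k_l^*ak_l)=\vphi(a),\quad a\in\A.$$
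\end{definition}

The next lemma uses the standard form to move a measurement from an algebra to its commutant; compare \cite{lp} and \cite[Proposition 4.3 and Lemma 5.1]{cklt}.

\begin{lemma}\label{l_exist}
There exists a stationary family for $(\A,\vphi)$.
\end{lemma}

\begin{proof}
We work on $L^2(\A,\vphi)$. Choose positive elements $c_l$, $l\geq1$, that generate $\A$ and satisfy $\|c_l\|\leq2^{-l}$, and let $c_0=1-\sum_{l\geq1}c_l$. Let $u_l$ be the partial isometry that \eqref{eq_polar} associates with $c_l^{1/2}\Om$, and set $k_l=u_l^*c_l^{1/2}$.

Since $\Om$ is cyclic for $\A'$, the projection $u_lu_l^*$ is the range projection of $c_l$. Hence $k_l^*k_l=c_l$, so the $k_l$ generate $\A$ and $\sum_lk_l^*k_l=1$. Moreover, $k_l\Om=Jk_l\Om=Jk_lJ\Om$. As $Jk_lJ$ commutes with $\A$, for $a\in\A$ we obtain
$$\sum_l\vphi(k_l^*ak_l)=\sum_l(aJk_lJ\Om,Jk_lJ\Om)=\sum_l(aJc_lJ\Om,\Om)=\vphi(a).\qedhere$$
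\end{proof}

Given a stationary family for $(\A,\vphi)$, define normal unital completely positive maps on $\BH$ by
$$P(T)=\sum_lk_l^*Tk_l\quad\text{and}\quad\Phi_n=\frac1n\sum_{m=0}^{n-1}P^m.$$
These are $\B$-bimodule maps which leave $\A$ invariant. The following is a quantitative form of the usual argument identifying the fixed points of a channel that has a faithful invariant state \cite{bjkw}.

\begin{lemma}\label{l_central}
If $(a_n)$ is a sequence of self-adjoint contractions in $\A$, then $\Theta\big((\Phi_n(a_n))_n\big)\in\A^\flat$.
\end{lemma}

\begin{proof}
Let $x_n=\Phi_n(a_n)$. This is a self-adjoint contraction, and $\|P(x_n)-x_n\|\leq2/n$. Expanding the commutators gives
$$\sum_l[x_n,k_l]^*[x_n,k_l]=P(x_n^2)-P(x_n)x_n-x_nP(x_n)+x_n^2.$$
Since $\vphi(P(x_n^2))=\vphi(x_n^2)$, it follows that
$$\sum_l\vphi\big([x_n,k_l]^*[x_n,k_l]\big)=2\operatorname{Re}\vphi\big(x_n(x_n-P(x_n))\big)\leq\frac4n.$$
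Thus $([x_n,k_l])_n\in\cl L$ for every $l$. As $\Theta$ is an $\A$-bimodule map vanishing on $\cl L$, the element $\Theta((x_n))$ commutes with every $k_l$. It is self-adjoint, so it also commutes with every $k_l^*$, and hence with $\A$.
\end{proof}

Choose a stationary family for $(\B,\vphi)$ as well, let $\Psi_n$ be the corresponding averages, and define normal states on $\BH$ by
\begin{equation}\label{eq_phin}
\vphi_n=\vphi\circ\Phi_n\circ\Psi_n.
\end{equation}
These states depend neither on the scenario nor on the ultrafilter.

\begin{proposition}\label{p_upper}
If $q_n\in\cC(\vphi_n)$ for every $n$, then $\lim_{n\to\om}q_n\in\cC^\flat$.
\end{proposition}

\begin{proof}
After changing $q_n$ by at most $1/n$, we may assume that it is given by POVMs $(a^{(n)}_{i|s})_i$ in $\A$ and $(b^{(n)}_{j|t})_j$ in $\B$. By the bimodule properties of $\Phi_n$ and $\Psi_n$,
$$q_n(i,j|s,t)=\vphi\big(\Phi_n(a^{(n)}_{i|s})\,\Psi_n(b^{(n)}_{j|t})\big).$$
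Using the maps $\Theta$ of the two algebras, set
$$x_{i|s}=\Theta\big((\Phi_n(a^{(n)}_{i|s}))_n\big)\quad\text{and}\quad y_{j|t}=\Theta\big((\Psi_n(b^{(n)}_{j|t}))_n\big).$$
All maps involved are unital and positive, so these families are POVMs. By Lemma~\ref{l_central}, they lie in $\A^\flat$ and $\B^\flat$. By Theorem~\ref{th_theta} and \eqref{eq_null}, the limit of $q_n(i,j|s,t)$ is unchanged if we replace the two sequences, one after the other, by representatives of $x_{i|s}$ and $y_{j|t}$. Therefore
$$\lim_{n\to\om}q_n(i,j|s,t)=\vphi^\flat(x_{i|s}\ten y_{j|t}).\qedhere$$
\end{proof}

\section{The Main Theorem}\label{s_main}

Combining the two preceding sections, we first obtain a description of the state-independent correlations.

\begin{theorem}\label{th_formula}
Let $(\A,\B)$ be a bipartite system, and let $G$ be a Bell functional in any scenario.
\begin{enumerate}[(i)]
\item If $\A\vee\B$ is a factor, then
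$$\cC(\A,\B)=\cC^\flat\quad\text{and}\quad\beta_G(\A,\B)=\max_{q\in\cC^\flat}G(q).$$
\item If $\A$ is a factor that is not strongly stable, then the states \eqref{eq_phin} satisfy
$$\lim_{n\to\infty}\ \max_{q\in\cC(\vphi_n)}G(q)=G_{\rm loc}.$$
In particular, $\beta_G(\A,\B)=G_{\rm loc}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Applying Proposition~\ref{p_upper} to maximisers of $G$ on the sets $\cC(\vphi_n)$, we get
\begin{equation}\label{eq_upper}
\beta_G(\A,\B)\leq\lim_{n\to\om}\ \max_{q\in\cC(\vphi_n)}G(q)\leq\sup_{q\in\cC^\flat}G(q).
\end{equation}

(i) Proposition~\ref{p_lower} gives $\cC^\flat\subseteq\cC(\A,\B)$. Proposition~\ref{p_upper}, applied to constant sequences, gives the reverse inclusion. In particular, $\cC^\flat$ is compact and is contained in every $\cC(\rho)$. Hence $\beta_G(\A,\B)\geq\max_{\cC^\flat}G$, and equality follows from \eqref{eq_upper}.

(ii) By Theorem~\ref{th_mcduff}\,(i) and Lemma~\ref{l_abelian}, the right hand side of \eqref{eq_upper} is at most $G_{\rm loc}$. The left hand side is at least $G_{\rm loc}$. So the limit along $\om$ equals $G_{\rm loc}$ for every free ultrafilter $\om$, and the sequence converges.
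\end{proof}

We can now determine the invariant of Summers and Werner.

\begin{theorem}\label{th_main}
Let $\M$ be a von Neumann algebra on a separable Hilbert space $H$. Then
$$\beta(\M)=\begin{cases}\sqrt2&\text{if }\M\cong\M\oten\cR,\\ 1&\text{otherwise.}\end{cases}$$
\end{theorem}

\begin{proof}
The first case was noted in Example~\ref{e_itpfi}. If $\M$ is a factor, the second case is Theorem~\ref{th_formula}\,(ii) for the CHSH functional.

For general $\M$, we assume that $\beta(\M)>1$ and show that $\M$ is strongly stable. Let $\M=\int_X^\oplus\M_x\,d\mu(x)$ be the central decomposition, acting on $H=\int_X^\oplus H_x\,d\mu(x)$. Choose $\mu$ so that $\vphi=\int_X\vphi_x\,d\mu(x)$ on decomposable operators, where the $\vphi_x$ are faithful normal states on $B(H_x)$. Stationary families for $\M$ and $\M'$ consist of decomposable operators. Their fibres are stationary families for $(\M_x,\vphi_x)$ and $(\M_x',\vphi_x)$ for almost every $x$; here the invariance of $\vphi_x$ follows from the identity $\vphi(zP(a))=\vphi(za)$ for central $z$. Hence $\vphi_n=\int_X\vphi_{x,n}\,d\mu(x)$ on decomposable operators, where $\vphi_{x,n}$ is the state \eqref{eq_phin} of the fibre.

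Choose CHSH operators $T_n$, as in \eqref{eq_beta}, with $\vphi_n(T_n)\geq\beta(\vphi_n,\M,\M')-1/n$. Let $z$ be the central projection corresponding to the measurable set
$$Z=\Big\{x\in X:\limsup_{n\to\infty}\vphi_{x,n}(T_n(x))\leq1\Big\}.$$
If $T$ is any CHSH operator, then so is $zT+(1-z)T_n$. Hence $\vphi_n(zT)\leq\vphi_n(zT_n)+1/n$. Also, $\vphi_n(z)=\mu(Z)$, and Fatou's lemma gives $\limsup_n\vphi_n(zT_n)\leq\mu(Z)$. If $\mu(Z)>0$, the states $\vphi_n(z\,\cdot\,z)/\mu(Z)$ would therefore show that $\beta(\M)=1$. So $Z$ is null.

By Theorem~\ref{th_formula}\,(ii), the factor $\M_x$ is strongly stable for almost every $x\notin Z$. Thus $\M$ and $\M\oten\cR$ are direct integrals of fields that are isomorphic almost everywhere, and so they are isomorphic \cite[\S IV.8]{t1}.
\end{proof}

\begin{remark}
Mixed states are essential in Theorem~\ref{th_main}. If $\M$ is a factor of type $\mathrm{III}_1$, then $\beta(\rho,\M,\M')=\sqrt2$ for every vector state $\rho$ \cite{sw88}. There are full factors of this type \cite{connes74}, and they are not strongly stable. For such a factor, every pure normal state on $\BH$ violates the CHSH inequality maximally, while along the mixed states $\vphi_n$ the violation of every Bell inequality tends to zero.
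\end{remark}

\section{Intermediate Values}\label{s_app}

In this section, we show that the dichotomy fails if either the CHSH functional or Haag duality is given up.

\subsection{Tilted inequalities}

For $0<\lambda<1$, let $\alpha=2(1-\lambda)/\sqrt{1+6\lambda+\lambda^2}$, and let $G_\lambda$ be the Bell functional given by the expectation of
$$\alpha a_1+a_1(b_1+b_2)+a_2(b_1-b_2).$$
Its local value is $2+\alpha$, and its maximum over finite-dimensional quantum strategies is $\sqrt{8+2\alpha^2}$ \cite{amp}. The maximum is attained in the vector
$$\psi_\lambda=(1+\lambda)^{-1/2}\big(e_1\ten e_1+\lambda^{1/2}e_2\ten e_2\big),$$
by self-adjoint unitaries that generate $M_2$ on each side. Among pure strategies with self-adjoint unitaries and local dimensions at most two, this is the only optimal one up to local unitaries \cite{yn,bp}.

Let $D=\bZ_2*\bZ_2$. Every irreducible representation of $D\times D$ is a tensor product of two representations of dimension at most two. So no state of $C^*(D\times D)$ has a value larger than $\sqrt{8+2\alpha^2}$. The states attaining this value form a closed face with a single extreme point, and hence there is exactly one of them.

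\begin{theorem}\label{th_tilted}
Let $\M$ be a factor and $0<\lambda<1$. Then $\beta_{G_\lambda}(\M)=\sqrt{8+2\alpha^2}$ if and only if $\M\cong\M\oten\cR_\lambda$.
\end{theorem}

\begin{proof}
Since $\M_{\psi_\lambda}\cong\cR_\lambda$, the condition is sufficient by Lemma~\ref{l_rep} and Example~\ref{e_itpfi}.

Conversely, suppose that the value is maximal. By Theorem~\ref{th_formula}\,(i), it is attained in the state $\vphi^\flat$ by self-adjoint contractions $a_1,a_2\in\M^\flat$ and $b_1,b_2\in(\M')^\flat$. The state $\vphi^\flat$ is normal in each variable, since $\vphi^\flat(\,\cdot\ten y)\leq\|y\|\vphi^\om$ for $y\geq0$, and similarly on the other side. We may therefore replace the four contractions in turn by extreme points, that is, by self-adjoint unitaries. They then define the unique optimal state of $C^*(D\times D)$.

Both marginals of $\vphi^\flat$ are faithful. Hence $a_1,a_2$ generate a copy of $M_2$, as do $b_1,b_2$, and on the tensor product of these copies $\vphi^\flat$ is the vector state of $\psi_\lambda$. Let $v\in\M^\flat$ be the matrix unit $e_1e_2^*$ of the first copy, and let $v'\in(\M')^\flat$ be the matrix unit $e_2e_1^*$ of the second. The operators
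$$v\ten1-\lambda^{1/2}\,1\ten v'\quad\text{and}\quad\lambda^{1/2}\,v^*\ten1-1\ten v'^*$$
both annihilate $\psi_\lambda$. By the Cauchy--Schwarz inequality, for every $x\in\M^\flat$ we have
$$\vphi^\om(xv)=\lambda^{1/2}\vphi^\flat(x\ten v')=\lambda\,\vphi^\om(vx).$$
Thus $v$ and $v^*$ give eigenvectors of the modular operator of $\vphi^\om|_{\M^\flat}$, with eigenvalues $\lambda^{-1}$ and $\lambda$. Theorem~\ref{th_mcduff}\,(ii) completes the proof.
\end{proof}

In particular, the invariants $\beta_{G_\lambda}$ determine which of Araki's absorption properties a factor has. They also take intermediate values: if $\alpha<2\sqrt2-2$, then Example~\ref{e_itpfi} and Theorem~\ref{th_tilted} give
$$2+\alpha<2\sqrt2\leq\beta_{G_\lambda}(\cR)<\sqrt{8+2\alpha^2}.$$

\begin{corollary}
Let $\M$ be a factor. Then $\cC(\M)$ contains every finite-dimensional quantum correlation, in every scenario, if and only if $\M\cong\M\oten\cR_\infty$.
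\end{corollary}

\begin{proof}
If $\cC(\M)$ contains these correlations, then $\M$ absorbs every $\cR_\lambda$ by Theorem~\ref{th_tilted}. It therefore absorbs $\cR_{1/2}\oten\cR_{1/3}\cong\cR_\infty$. Conversely, after purifying and compressing to the supports, every finite-dimensional quantum correlation is obtained from a vector $\psi$ of full Schmidt rank. Since $\cR_\infty\oten\M_\psi\cong\cR_\infty$ \cite{aw}, Lemma~\ref{l_rep} and Example~\ref{e_itpfi} apply.
\end{proof}

\subsection{Pairs without Haag duality}

We write $\tau$ for the trace of any finite factor, and $E_{\cl Q}$ for the trace-preserving conditional expectation onto a subalgebra $\cl Q$. For $0\leq p<1$, let $D_p(x)=px+(1-p)\tau(x)1$ be the depolarising channel on $M_2$, and let $\widetilde D_p$ be its infinite tensor power on $\cR=\overline{\bigotimes}_{\bN}M_2$. Set
$$F(p)=\sup\ \tfrac12\,\tau\big(\widetilde D_p(a_1)(b_1+b_2)+\widetilde D_p(a_2)(b_1-b_2)\big),$$
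where the supremum is over self-adjoint contractions in $\cR$.

\begin{lemma}\label{l_F}
The range of $F$ contains $[1,\sqrt2)$.
\end{lemma}

\begin{proof}
Products of Pauli matrices form an orthonormal basis of $L^2(\cR)$, and $\widetilde D_p$ multiplies a product with $k$ non-trivial terms by $p^k$. Hence $|F(p)-F(p')|\leq2\sup_k|p^k-p'^k|$, and $F$ is continuous on $[0,1)$. The map $\widetilde D_0$ is scalar valued, so $F(0)=1$. The optimal CHSH observables on a single qubit give $F(p)\geq\sqrt2\,p$. The claim follows from the intermediate value theorem.
\end{proof}

\begin{theorem}\label{th_all}
For every $c\in[1,\sqrt2]$, there is an irreducible bipartite system $(\A,\B)$ of $\TO$-factors with $\beta(\A,\B)=c$.
\end{theorem}

\begin{proof}
For $c=\sqrt2$, take $\cR$ in standard form with its commutant. By Lemma~\ref{l_F}, it remains to realise the value $F(p)$ for $p=\sin^2\theta<1$.

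Let $V$ and $W$ be copies of $M_2$, and let $L$ be a copy of $\cR$. Let $\bZ_2^2$ act on $W$ by conjugation with the Pauli matrices, and on $L$ by an outer action. The diagonal action on $W\ten L$ is outer, so its fixed point algebra $\cl Q$ is a subfactor with trivial relative commutant. Since $E_W$ is equivariant, $E_W(\cl Q)=\bC1$. Let $\Sigma\in V\ten W$ be the flip unitary, let $u=\cos\theta\,1+i\sin\theta\,\Sigma$, and set
$$\A_1=u(V\ten\cl Q)u^*\subseteq V\ten W\ten L.$$
This inclusion has trivial relative commutant. For $v\in V$, $x\in\cl Q$ and $y\in W$, we have
$$\tau\big(u(v\ten x)u^*y\big)=\tau(x)\,\tau\big((v\ten1)u^*(1\ten y)u\big)=\tau(x)\,\tau(D_p(v)y).$$
In the last step we identify $V$ with $W$; the cross terms cancel because $v\ten1$ commutes with $1\ten y$. Thus $E_W|_{\A_1}=D_p\circ\Lambda$, where $\Lambda:\A_1\to M_2$ is the unital, trace-preserving, completely positive map $u(v\ten x)u^*\mapsto\tau(x)v$.

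Taking infinite tensor powers, we obtain an inclusion
$$\A=\overline{\bigotimes}_{\bN}\A_1\subseteq\cR\oten\cl Y,\quad\text{where }\ \cR=\overline{\bigotimes}_{\bN}W\ \text{ and }\ \cl Y=\overline{\bigotimes}_{\bN}(V\ten L).$$
It again has trivial relative commutant, and
\begin{equation}\label{eq_ER}
E_\cR|_\A=\widetilde D_p\circ\widetilde\Lambda,
\end{equation}
where $\widetilde\Lambda$ is the infinite tensor power of $\Lambda$. Now form the tracial free product $\cl Z=\cl Y*L(\bF_2)$, and set
$$\cN=\cR\oten\cl Z,\qquad H=L^2(\cN),\qquad\B=\cN'=J\cN J.$$

We first show that $(\A,\B)$ is irreducible, that is, $\A'\cap\cN=\bC1$. Choose unitaries $u_m$ in the first copy of $\A_1$ that tend to zero weakly. Write $u_m=\sum_{j=0}^3\sigma_j\ten y_{m,j}$, where the $\sigma_j$ are the Pauli basis of the first copy of $W$. The sequences $(y_{m,j})_m$ in $\cl Y$ are bounded and weakly null. The $\cl Y$-bimodule $K=L^2(\cl Z)\ominus L^2(\cl Y)$ is a multiple of the coarse bimodule $L^2(\cl Y)\ten L^2(\cl Y)$. Hence $u_m\xi u_m^*\to0$ weakly for every $\xi\in L^2(\cR)\ten K$. An element of $\A'\cap\cN$ therefore has no component in $L^2(\cR)\ten K$. It lies in $\A'\cap(\cR\oten\cl Y)=\bC1$.

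By Theorem~\ref{th_formula}\,(i) and \eqref{eq_anystate}, we may now compute $\beta(\A,\B)$ using central sequences and the trace vector. This gives
\begin{equation}\label{eq_trace}
\beta(\A,\B)=\max\ \lim_{n\to\om}\tfrac12\,\tau\big(a_{1,n}(b_{1,n}+b_{2,n})+a_{2,n}(b_{1,n}-b_{2,n})\big),
\end{equation}
where the maximum is over sequences of self-adjoint contractions representing elements $a_1,a_2\in\A^\flat$ and $b_1,b_2\in\cN^\flat$.

The conjugation representation of $\bF_2$ on $L^2(\cl Z)\ominus\bC1$ is weakly contained in the regular representation. Indeed, it is a multiple of the regular representation on $L^2(\cl Z)\ominus\ell^2(\bF_2)$, and non-trivial elements of $\bF_2$ have cyclic centralisers. As $\bF_2$ is not amenable, no multiple of this representation has almost invariant vectors. Hence $\|b_{j,n}-E_\cR(b_{j,n})\|_2\to0$ along $\om$, and we may assume that $b_{j,n}\in\cR$. By \eqref{eq_ER}, the right hand side of \eqref{eq_trace} is at most $F(p)$.

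For the reverse inequality, the Kaplansky density theorem lets us compute $F(p)$ using contractions $a_j$ and $b_j$ supported on finitely many sites. Shift them by $n$ sites, placing $a_j$ in the copies of $u(V\ten1)u^*$ and $b_j$ in the copies of $W$. The resulting sequences are central in $\A$ and $\cN$, respectively. By \eqref{eq_ER}, their value in \eqref{eq_trace} is the value of $a_j,b_j$ in the definition of $F(p)$. Thus $\beta(\A,\B)=F(p)$.
\end{proof}

In this construction, the inclusion $\A\subseteq\B'$ has infinite index and $\B$ is not hyperfinite. Our last example uses the subfactors of Bisch and Haagerup \cite{bh} to show that intermediate values require neither feature.

\begin{example}
Let $\Gamma=\Gamma_1*\Gamma_2$, where $\Gamma_1=\bZ_2$ and $\Gamma_2=\bZ_3$. Consider the Clifford algebra of $\ell^2_\bR(\Gamma\times\bN)$, with self-adjoint generators $c(\xi)$ satisfying $c(\xi)^2=\|\xi\|^2$. Its even part generates a hyperfinite $\TO$-factor $\cl P$, on which $\Gamma$ acts by left translation. The action is outer, since every non-trivial group element moves the central sequence $c(\delta_{(e,2n)})c(\delta_{(e,2n+1)})$ to an orthogonal one. On $L^2(\cl P)$, let
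$$\A=\cl P^{\Gamma_1}\quad\text{and}\quad\B=J\cl P^{\Gamma_2}J.$$
Then $\A\subseteq\B'$ is the inclusion $\cl P^{\Gamma_1}\subseteq\cl P\rtimes\Gamma_2$, which has index $6$ and trivial relative commutant \cite{bh}. So $(\A,\B)$ is irreducible. We claim that $1<\beta(\A,\B)<\sqrt2$.

In the regular representation of $\Gamma$, the projections onto the vectors fixed by $\Gamma_1$ and $\Gamma_2$ are free, with traces $1/2$ and $1/3$. Their product therefore has norm
$$r=\sqrt{1/3}+\sqrt{1/6}<1$$
(see \cite{vdn}). The group $\Gamma$ permutes the monomial basis of $L^2(\cl P)\ominus\bC1$ up to signs, with finite stabilisers. This representation is thus contained in a multiple of the regular one, and
$$|\tau(ab)-\tau(a)\tau(b)|\leq r\|a\|_2\|b\|_2,\qquad a\in\cl P^{\Gamma_1},\ b\in\cl P^{\Gamma_2}.$$
By an estimate of Summers and Werner \cite[Proposition 3.2]{summers}, this inequality bounds the value \eqref{eq_beta} of the trace vector by $\sqrt2\,(6+4\sqrt2+r)/(7+4\sqrt2)$. Hence $\beta(\A,\B)<\sqrt2$.

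For the lower bound, let $\xi,\eta\in\ell^2_\bR(\Gamma)$ be unit vectors fixed by $\Gamma_1$ and $\Gamma_2$, respectively. For $j=1,2$, set
$$a_{j,n}=i\,c(\xi\ten\delta_{3n})c(\xi\ten\delta_{3n+j})\quad\text{and}\quad d_{j,n}=i\,c(\eta\ten\delta_{3n})c(\eta\ten\delta_{3n+j}).$$
These are central sequences of self-adjoint unitaries in $\cl P^{\Gamma_1}$ and $\cl P^{\Gamma_2}$. The unitaries $d_{1,n}$ and $d_{2,n}$ anticommute, and $\tau(a_{j,n}d_{k,n})=(\xi,\eta)^2\delta_{jk}$. With the observables $(d_{1,n}\pm d_{2,n})/\sqrt2$ on the second side, the CHSH value is $\sqrt2\,(\xi,\eta)^2$. Taking the supremum over $\xi$ and $\eta$ and applying Proposition~\ref{p_lower}, we obtain $\beta(\A,\B)\geq\sqrt2\,r^2>1$.
\end{example}

\section{Outlook}

Some questions remain. Theorem~\ref{th_main} computes an infimum, and we do not know whether it can be attained when it equals $1$ and the factor is not of type I. For a full factor, one may also ask how quickly the violation can decay with the rank of the density matrix. Theorem~\ref{th_all} shows that $\beta$ takes a continuum of values on irreducible subfactors, and it would be interesting to know whether it does so on hyperfinite subfactors of a fixed finite index. Finally, Theorem~\ref{th_formula} attaches to every factor a family of compact sets $\cC(\M)$ that detect the absorption of $\cR$, $\cR_\lambda$ and $\cR_\infty$. It is natural to ask which other features of the central sequence algebra can be read from these sets.

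\end{document}
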